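\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{stmt}{}
\newenvironment{theorem}  {\begin{stmt}\it {\bf Theorem:}}{\end{stmt}}
\newenvironment{lemma}    {\begin{stmt}\it {\bf Lemma:}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}\it {\bf Corollary:}}{\end{stmt}}
\newenvironment{remark}   {\begin{stmt}\rm {\bf Remark:}}{\end{stmt}}
\newenvironment{example}  {\begin{stmt}\rm {\bf Example:}}{\end{stmt}}
\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\bullet$\par\bigskip}
\newenvironment{items}{\begin{list}{$\bullet$}
{\labelwidth18pt \leftmargin22pt \topsep3pt \itemsep1pt \parsep0pt}}
{\end{list}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title{Finite width is not a commensurability \\ invariant of pro-$p$ groups}
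\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ we construct a pro-$p$ group of finite width with a
subgroup of index $p$ whose lower central factors are finite, but of unbounded
rank. The same construction shows that finite width can also be lost in an
extension of degree $p$. As an application we prove that the width of a
maximal subgroup is not bounded in terms of $p$ and the width of the group,
even for hereditarily just infinite groups.
\end{abstract}

\section{Introduction}

A basic measure for the size of a pro-$p$ group $G$ is the sequence of the
orders of its lower central factors $\gamma_n(G)/\gamma_{n+1}(G)$. The group
has {\em finite width} if this sequence is bounded. The condition extends that
of finite coclass, and it is satisfied by the Nottingham group and by many
pro-$p$ subgroups of simple algebraic groups over local fields.

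A systematic study of finite width is due to Klaas, Leedham-Green and Plesken
\cite{KLP97}; see also \cite{CCa01} and \cite{LGM02}, Chapter 12. Examples
of a different kind are the completion of the Grigorchuk group
\cite{Roz96,BGr00} and the Fesenko groups \cite{Fes99,Gri03}. Attempts to
classify groups of finite width work up to commensurability, and thus one
would like to know whether finite width passes to open subgroups and back.
An open subgroup can fail to have finite width for the trivial reason that its
abelianisation is infinite. The question is whether this is the only
obstruction.

The aim of this paper is to show that it is not. For every prime $p$ we
construct pro-$p$ groups $G > H > K$, each open in its predecessor and each
with finite abelianisation, such that $G$ and $K$ have finite width, while the
lower central factors of $H$ have unbounded rank (Theorem \ref{main}). It
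follows that finite width can be lost in a single step of index $p$, in either
direction (Corollary \ref{indexp}). This holds whether the width is measured
by the orders or by the ranks of the factors.

Our groups contain a sequence of large elementary abelian sections, each of
which is generated by commutators in two different ways. One way spreads the
section over many lower central factors and the other concentrates it in few.
The lower central series records only the way which uses the longer
commutators, and passing to an open subgroup changes which of the two this is.

The groups $G$, $H$ and $K$ are not just infinite. For insoluble just infinite
groups, which are the main concern of \cite{KLP97}, we do not decide whether
finite width passes to open subgroups. We do prove that it cannot do so with a
uniform bound: there are hereditarily just infinite pro-$p$ groups of bounded
width whose maximal subgroups have arbitrarily large width (Theorem \ref{hji}).

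\section{More about the width}

In this section we fix our notation and introduce a group which is needed
throughout. Subgroups of pro-$p$ groups, in particular commutator subgroups,
are taken to be closed. All actions are continuous right actions. For a
pro-$p$ group $G$ we write
\[ w_n(G) = \log_p [\gamma_n(G) : \gamma_{n+1}(G)] \quad \mbox{and} \quad
   w(G) = \sup_{n \geq 1} w_n(G), \]
and we call $w(G)$ the {\em width} of $G$. The numbers $w_n$ do not increase
on passing to a quotient.

\begin{remark} \label{basic}
Let $G$ be a pro-$p$ group with finite abelianisation.
\begin{items}
\item[a)]
The group $G$ is finitely generated. Every lower central factor is finite and
its exponent divides that of $G/\gamma_2(G)$. Thus $G$ has finite width if and
only if the ranks of these factors are bounded.
\item[b)]
Every pro-$p$ group containing $G$ as an open subgroup also has finite
abelianisation.
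\end{items}
\end{remark}

\begin{example} \label{space}
Let $\Lambda$ be the group of all tuples
$\lambda = (\lambda_i)_{i \in \Z/p\Z}$ of $p$-adic integers with sum $0$, and
let $\tau$ be an element of order $p$ acting on $\Lambda$ by shifting the
indices. Define
\[ R = \Lambda \rtimes \langle \tau \rangle \quad \mbox{and} \quad
   R_b = p^b \Lambda \rtimes \langle \tau \rangle \mbox{ for } b \geq 0. \]
Then $\Lambda \cong \Z_p[\zeta]$, where $\tau$ acts as a primitive $p$-th root
of unity $\zeta$, and $R$ is the $p$-adic space group of maximal class. The
open subgroups $R_b$ satisfy $\gamma_n(R_b) = p^b (\zeta-1)^{n-1} \Lambda$ for
$n \geq 2$, so that $w_1(R_b) = 2$ and $w_n(R_b) = 1$ for $n \geq 2$. The open
subgroup $\Lambda$ illustrates the trivial obstruction mentioned in the
introduction.
\end{example}

\section{Lower central series of split extensions}

In this section we reduce the determination of certain lower central series to
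linear algebra. The first lemma is well known, see for example \cite{GPe20}.

\begin{lemma} \label{split}
Let $G = N \rtimes Q$ be a pro-$p$ group and define $N_1 = N$ and
$N_{n+1} = [N_n,G]$. Then $[N_i, \gamma_j(G)] \leq N_{i+j}$ and
$\gamma_n(G) = N_n \rtimes \gamma_n(Q)$.
\end{lemma}

\begin{proof}
The first claim follows from the three subgroup lemma by induction on $j$.
Modulo $N_{n+1}$, the subgroup $N_n$ is central and $\gamma_n(Q)$ commutes
with $N$. Hence $[N_n \gamma_n(Q), G] = N_{n+1} \gamma_{n+1}(Q)$, and the
second claim follows by induction on $n$.
\end{proof}

By a {\em module} for a pro-$p$ group $Q$ we mean a profinite $\F_p$-vector
space $V$ with a linear action of $Q$. We put $V_0 = V$ and let $V_{n+1}$ be
the closed span of all $v^g - v$ with $v \in V_n$ and $g \in Q$. A
{\em pairing} is a continuous bilinear map $\beta : V \times V' \to M$ of
modules which satisfies $\beta(v^g, v'^g) = \beta(v,v')^g$ and whose values
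span a dense subspace of $M$. For $n \geq 0$ we define
\[ M(n) = \mbox{the closed span of all } \beta(V_i, V'_j)
   \mbox{ with } i+j = n. \]
These submodules form a descending chain with $M(0) = M$, and we set
$M(-1) = M$.

A pairing defines a pro-$p$ group $N$ on the set $V \times V' \times M$ via
\[ (u,u',s)(v,v',t) = (u+v, \; u'+v', \; s+t+\beta(u,v')), \]
and $Q$ acts on $N$ componentwise. The use of such unitriangular groups as a
source of examples goes back to Hall \cite{Hal54}.

\begin{lemma} \label{heis}
The group $G = N \rtimes Q$ satisfies for all $n \geq 1$ that
\[ w_n(G) = w_n(Q) + \dim V_{n-1}/V_n + \dim V'_{n-1}/V'_n
            + \dim M(n-2)/M(n-1). \]
\end{lemma}

\begin{proof}
Let $S_n = V_{n-1} \times V'_{n-1} \times M(n-2)$. By Lemma \ref{split} it
suffices to show that $N_n = S_n$. We consider $V$, $V'$ and $M$ as subgroups
of $N$. The commutator of $(u,u',s)$ and $(v,v',t)$ is the central element
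$\beta(u,v') - \beta(v,u')$ of $M$. Thus $S_n$ is a closed $Q$-invariant
subgroup with $[S_n,N] \leq M(n-1) \leq S_{n+1}$; in particular, it is normal
in $G$. The identity
\[ \beta(v,v')^g - \beta(v,v') = \beta(v^g-v, v'^g) + \beta(v, v'^g-v') \]
shows that $Q$ acts trivially on $M(n-2)/M(n-1)$. By definition it acts
trivially on $V_{n-1}/V_n$ and $V'_{n-1}/V'_n$. Hence $[S_n,G] \leq S_{n+1}$,
and $N_n \leq S_n$ follows by induction.

Conversely, $V_i$ and $V'_i$ are contained in $N_{i+1}$ by induction on $i$.
Therefore $\beta(V_i,V'_j) \subseteq [N_{i+1}, N_{j+1}] \leq N_{i+j+2}$, and
we obtain $S_n \leq N_n$.
\end{proof}

\section{Constructing pairings I}
\label{pairI}

Our first pairing is a pairing of modules for the group $R$ of Example
\ref{space}. Its purpose is to concentrate a large finite module in a short
range of degrees.

Let $B$, $B'$ and $D$ be the spaces of all tuples $(f_i)_{i \in \Z/p\Z}$ with
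entries in $\F_p[[y]]$, $\F_p[[z]]$ and $\F_p[[y,z]]$, respectively. The
element $\tau$ shifts the indices as it does on $\Lambda$. An element
$\lambda \in \Lambda$ multiplies the $i$-th entry by $(1+y)^{\lambda_i}$, by
$(1+z)^{\lambda_i}$ and by $((1+y)(1+z))^{\lambda_i}$, respectively. Then
componentwise multiplication is a pairing $B \times B' \to D$. Let $\mm$ be the
maximal ideal of $\F_p[[y,z]]$.

\begin{lemma} \label{rate}
Let $b \geq 0$ and form $B_n$, $B'_n$ and $D(n)$ with respect to the group
$R_b$. Then $B_n/B_{n+1}$ and $B'_n/B'_{n+1}$ have dimension at most
$p^{b+1}$. Further, there are real numbers $\alpha$ and $\kappa \geq 0$ with
$p^{b-1} \leq \alpha \leq p^b$ such that for all integers $n,r \geq 0$ we have
\[ \mm^r D \subseteq D(n) \mbox{ if } r \geq \alpha n + \kappa,
   \qquad
   D(n) \subseteq \mm^r D \mbox{ if } r \leq \alpha n - \kappa. \]
\end{lemma}

\begin{proof}
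The action on $B$ is $\F_p[[y]]$-linear, so every $B_n$ is an
$\F_p[[y]]$-submodule. For each $i$ there is $\lambda \in p^b\Lambda$ with
$\lambda_i = p^b$, and this multiplies the $i$-th entry by $1+y^{p^b}$. Hence
$y^{p^b} B \subseteq B_1$ and thus $y^{p^b} B_n \subseteq B_{n+1}$. As $B_n$
is free of rank $p$, the bound on the dimensions follows. Moreover,
$p^b \Lambda$ acts trivially on $B/y^{p^b}B$ and $(\tau-1)^p = 0$ on $B$.
Thus we have
\begin{equation} \label{crude}
 y^{np^b} B \subseteq B_n \quad \mbox{and} \quad B_p \subseteq y^{p^b} B.
\end{equation}

Next, for $i \neq j$ there is $\lambda \in p^b \Lambda$ with
$\lambda_i \neq \lambda_j$. Subtracting the scalar $(1+y)^{\lambda_j}$ from the
action of $\lambda$ yields a diagonal operator on $B$ which vanishes on the
$j$-th component and not on the $i$-th. The product of these operators over
all $j \neq i$ is a non-zero scalar multiple of the projection onto the $i$-th
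component. Since $\tau$ permutes the components transitively, there is an
integer $h$ such that every $R_b$-invariant $\F_p[[y]]$-submodule of $B$ which
is not contained in $yB$ contains $y^hB$.

Let $k_n$ be maximal with $B_n \subseteq y^{k_n}B$. Then
$y^{k_n+h}B \subseteq B_n$. This implies
$y^{k_i+h}B_j \subseteq B_{i+j} \subseteq y^{k_i}B_j$ and hence
\[ k_i + k_j \leq k_{i+j} \leq k_i + k_j + h. \]
So $(k_n)$ is superadditive and $(k_n+h)$ is subadditive. By Fekete's lemma the
limit $\alpha = \lim k_n/n$ exists and satisfies
$\alpha n - h \leq k_n \leq \alpha n$. From (\ref{crude}) we obtain
$p^{b-1} \leq k_p/p \leq \alpha \leq p^b$. All of this holds for $B'$ as well,
with the same numbers.

Put $\kappa = \alpha + 2h$. If $i+j = n$, then
$B_i B'_j \subseteq y^{k_i} z^{k_j} D$ and $k_i + k_j \geq \alpha n - \kappa$.
This proves the second inclusion. For the first it suffices to show that
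$y^u z^v D \subseteq D(n)$ whenever $u+v \geq \alpha n + \kappa$. Choose
$i \in \{0, \ldots, n\}$ maximal subject to $i = 0$ or $\alpha i + h \leq u$,
and let $j = n-i$. Then $y^u B \subseteq B_i$. If $j > 0$, then
$u < \alpha(i+1) + h$ and hence $v > \alpha j + h$. Thus
$z^v B' \subseteq B'_j$, which is also true for $j=0$. It remains to note that
$y^u z^v D$ is the closed span of $(y^u B)(z^v B')$.
\end{proof}

We now describe some finite quotients of $D$. Define $t$ by
$1+t = (1+y)(1+z)$. Then $\F_p[[y,z]] = \F_p[[y,t]]$ and $\mm = (y,t)$. Let
$E$ be the submodule of $D$ consisting of the tuples with entries in
$\F_p[[t]]$. Every element of $D$ has a unique expansion
$\sum_{u \geq 0} y^u e_u$ with $e_u \in E$, and $R$ acts on each coefficient
$e_u$ separately. For $k \geq 1$ we define
\[ M_k = (E/t^kE)^k \quad \mbox{and} \quad P_k = R/p^k\Lambda. \]
Then $\dim M_k = pk^2$. Since $(1+t)^{p^k} \equiv 1 \bmod t^k$, we can consider
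$M_k$ as a module for the finite $p$-group $P_k$.

\begin{lemma} \label{windowI}
For every $m \geq 0$ there is a homomorphism $\varphi : D \to M_k$ of
$R$-modules with $\varphi(\mm^m D) = M_k$ and $\varphi(\mm^{m+2k} D) = 0$.
\end{lemma}

\begin{proof}
Map $\sum y^u e_u$ to the residues of $e_m, \ldots, e_{m+k-1}$ modulo $t^kE$.
\end{proof}

\section{Constructing pairings II}
\label{pairII}

Our second pairing takes its values in the ring $\OO = \F_p[[x]]$, on which $R$
is going to act by ring automorphisms. In Section \ref{galois} we provide the
necessary actions and show how to obtain the modules $M_k$ as quotients of
$\OO$. The pairing itself is described in Section \ref{linear}.

\subsection{Finite groups acting on power series}
\label{galois}

Every finite $p$-group acts faithfully on $\OO$ by ring automorphisms. This
observation of Leedham-Green and Weiss was extended to countably based pro-$p$
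groups by Camina \cite{Cam97}, and Fesenko \cite{Fes99} gave a proof using the
field of norms of Fontaine and Wintenberger \cite{Win83}. The next lemma
isolates the form of their argument that we need.

\begin{lemma} \label{lift}
Let $P \to \overline{P} : g \mapsto \overline{g}$ be an epimorphism of finite
$p$-groups, let $\overline{P}$ act faithfully on the ring $\OO$ and let
$r \geq 2$. Then there is a faithful action of $P$ on the ring $\OO$ in which
every $g \in P$ acts on $\OO/x^r\OO$ as $\overline{g}$ does.
\end{lemma}

\begin{proof}
By induction we can assume that the kernel $Z$ has order $p$, so that it is
central. Let $X = \F_p((x))$, let $F$ be the fixed field of $\overline{P}$ and
let $\Gamma_X \leq \Gamma_F$ be the absolute Galois groups. As $F$ has
characteristic $p$, we have $H^2(\Gamma_F, Z) = 0$, see \cite{Ser97}, II.2.2.
Hence the natural map $\Gamma_F \to \overline{P}$ lifts to a homomorphism
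$\eta : \Gamma_F \to P$. Its restriction to $\Gamma_X$ lies in
$\Hom(\Gamma_X,Z)$, and we are free to multiply $\eta$ by any element of
$\Hom(\Gamma_F,Z)$.

We use Artin--Schreier theory, see \cite{FVo02}, III.2. It identifies
$\Hom(\Gamma_X,Z)$ with $X/\{f^p-f \mid f \in X\}$. Every class is represented
by a constant or by a polynomial in $x^{-1}$ of a degree $m$ prime to $p$. In
the second case the corresponding extension is totally ramified, and its
Galois group acts trivially on its valuation ring modulo the $(m+1)$-th power
of the maximal ideal. Only finitely many classes are represented by
polynomials of degree less than $pr$. On the other hand, $\Hom(\Gamma_F,Z)$ is
infinite by the same description, and its restriction to $\Gamma_X$ has the
finite kernel $\Hom(\overline{P},Z)$. Thus we can choose $\eta$ so that its
restriction to $\Gamma_X$ falls under the second case with $m \geq pr$. Then
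$\eta$ is surjective and defines a Galois extension $X'/F$ with group $P$ which
contains $X$.

Let $\OO'$ be the valuation ring of $X'$. The group $Z$ acts trivially on
$\OO'/x^r\OO'$, since $m \geq pr$. Hence the norm of $f \in \OO'$ over $X$ is
congruent to $f^p$ modulo $x^r\OO'$. It follows that the norm induces a ring
homomorphism $\nu : \OO' \to \OO/x^r\OO$, and this satisfies
$\nu(f^g) = \nu(f)^{\overline{g}}$. As $X'/X$ is totally ramified, the norm
preserves normalised valuations. Thus $\nu$ is surjective, every preimage $x'$
of $x + x^r\OO$ is a uniformiser, and the kernel of $\nu$ is $x'^r\OO'$.
Identifying $\OO' = \F_p[[x']]$ with $\OO$ via $x' \mapsto x$ yields the
desired action.
\end{proof}

The following is the counterpart of Lemma \ref{windowI}. It is essential that
$\ell$ does not depend on $m$.

\begin{lemma} \label{windowII}
Let the finite $p$-group $P$ act faithfully on the ring $\OO$ and let $W$ be a
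finite $P$-module. Then there is an integer $\ell$ such that for every
$m \geq 0$ there is a homomorphism $\psi : \OO \to W$ of $P$-modules with
$\psi(x^m\OO) = W$ and $\psi(x^{m+\ell}\OO) = 0$.
\end{lemma}

\begin{proof}
The fixed field of $P$ in $X = \F_p((x))$ has the form $\F_p((\pi))$, where
$\pi$ has valuation $e = |P|$. Let $\theta \in \OO$ generate a normal basis of
$X$ over this field. Then every element of $X$ has a unique expansion
\[ f = \sum_{i \gg -\infty} \; \sum_{g \in P} c_{i,g} \, \pi^i \theta^g
   \quad \mbox{with } c_{i,g} \in \F_p. \]
The lattice $\Theta = \bigoplus_g \F_p[[\pi]] \theta^g$ satisfies
$x^c \OO \subseteq \Theta \subseteq \OO$ for some $c$. Let
$u_0, \ldots, u_{d-1}$ generate $W$, put $j = \lceil m/e \rceil$ and define
\[ \psi(f) = \sum_{i=0}^{d-1} \sum_{g \in P} c_{j+i,g} \, u_i^g. \]
This is a homomorphism of $P$-modules. It maps $\pi^j \Theta \subseteq x^m\OO$
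onto $W$ and it vanishes on $\pi^{j+d}\Theta \supseteq x^{e(j+d)+c}\OO$. Hence
$\ell = e(d+1)+c$ has the required property.
\end{proof}

\subsection{Congruence subgroups}
\label{linear}

Let $d \geq 3$ and let $L_i$ be the kernel of $\SL_d(\OO) \to
\SL_d(\OO/x^i\OO)$ for $i \geq 1$. Recall that
$L_i/L_{i+1} \cong \mathfrak{sl}_d(\F_p)$, that $[L_i,L_j] \leq L_{i+j}$ and
that commutation induces the Lie bracket on these factors. The Lie algebra
$\mathfrak{sl}_d(\F_p)$ is perfect, and hence $[L_i,L_j] = L_{i+j}$.

Let $S$ be a pro-$p$ group acting on the ring $\OO$, and thereby entrywise on
matrices and vectors. Let $A$ and $A'$ be two copies of the row space $\OO^d$.
A matrix acts on $A$ by multiplication, on $A'$ by multiplication with its
inverse transpose, and on $\OO$ trivially. Then the standard scalar product is
a pairing $A \times A' \to \OO$ of modules for $L_1 \rtimes S$.

\begin{lemma} \label{cong}
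Let $a \geq 1$ and suppose that $S$ acts trivially on $\OO/x^{a+1}\OO$. Then
$\gamma_n(L_a \rtimes S) = L_{an} \rtimes \gamma_n(S)$. With respect to the
group $L_a \rtimes S$ we have $A_n = x^{an}A$, $A'_n = x^{an}A'$ and
$\OO(n) = x^{an}\OO$.
\end{lemma}

\begin{proof}
The assumption implies that $S$ acts trivially on $x^i\OO/x^{i+a}\OO$ for all
$i \geq 0$. Thus $[L_i,S] \leq L_{i+a}$, and the first claim follows from Lemma
\ref{split}. Both $S$ and $L_a$ act trivially on $x^iA/x^{i+a}A$. The
differences $v^g-v$ with $v \in x^iA$ and $g$ an elementary matrix in $L_a$
span $x^{i+a}A$. This yields $A_n = x^{an}A$, and likewise $A'_n = x^{an}A'$.
The formula for $\OO(n)$ is now immediate.
\end{proof}

\section{Combining the two pairings}

In this section we map $\OO$ and $D$ onto a common module and determine which
of the resulting groups have finite width.

\subsection{The construction}

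We define faithful actions $\rho_k$ of $P_k$ on the ring $\OO$ and integers
$m_k < m'_k$ by induction on $k \geq 1$. To start, let $\rho_0$ be the action
of the trivial group and let $m'_0 = p^2+2$. The $k$-th stage consists of three
steps.
\medskip

Step 1: By Lemma \ref{lift} we choose a faithful action $\rho_k$ of $P_k$ which
agrees with $\rho_{k-1}$ modulo $x^{m'_{k-1}}$.
\medskip

Step 2: We choose $\ell_k \geq 2k$ as in Lemma \ref{windowII} for the action
$\rho_k$ and the module $M_k$. Then we put
$m_k = \max\{m'_{k-1}, k\ell_k\}$ and $m'_k = m_k + \ell_k$.
\medskip

Step 3: We apply Lemmas \ref{windowI} and \ref{windowII} with $m = m_k$ to
obtain homomorphisms $\varphi_k : D \to M_k$ and $\psi_k : \OO \to M_k$.
\medskip

These choices ensure that
\begin{equation} \label{windows}
 m_k + 2k \; \leq \; m'_k \; \leq \; (1+1/k) \, m_k
 \quad \mbox{and} \quad m'_k \leq m_{k+1}.
\end{equation}
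The actions $\rho_k$ converge to an action $\rho$ of $R$ on $\OO$ which agrees
with $\rho_k$ modulo $x^{m'_k}$ for every $k \geq 0$. From now on $R$ acts on
$\OO$ via $\rho$. It acts trivially on $\OO/x^{p^2+2}\OO$. As $\psi_k$ vanishes
on $x^{m'_k}\OO$, it is a homomorphism of $R$-modules for this action. Let
\[ M = \prod_{k \geq 1} M_k, \qquad
   \varphi = (\varphi_k) : D \to M, \qquad \psi = (\psi_k) : \OO \to M, \]
and write $M_{\geq k}$ for the product of the factors $M_l$ with $l \geq k$.
Both maps are continuous.

\begin{lemma} \label{tail}
$\psi(x^{m_k}\OO) = M_{\geq k}$ for all $k \geq 1$. In particular, $\psi$ is
surjective.
\end{lemma}

\begin{proof}
By (\ref{windows}), the subspace $\psi(x^{m_l}\OO)$ is contained in
$M_{\geq l}$ and projects onto $M_l$ for every $l$. Hence $\psi(x^{m_k}\OO)$ is
dense in $M_{\geq k}$. It is also compact.
\end{proof}

We use Section \ref{linear} with $d = 3$ and $S = R$, and we let $L_1$ act
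trivially on $B$, $B'$, $D$ and $M$. Put $V = A \oplus B$ and
$V' = A' \oplus B'$ and define
\[ \beta : V \times V' \to M : \;
   ((u,v),(u',v')) \mapsto \psi(u \cdot u') + \varphi(vv'). \]
This is a pairing of modules for $L_1 \rtimes R$. Let $N$ be the associated
group on $V \times V' \times M$. For $1 \leq a \leq p^2+1$ and $b \geq 0$ we
define
\[ G(a,b) = N \rtimes (L_a \rtimes R_b). \]
All of these are open subgroups of $G(1,0)$.

\subsection{The widths}

\begin{theorem} \label{widths}
The group $G(a,b)$ has finite abelianisation. It has finite width if
$a < p^{b-1}$ and infinite width if $a > p^b$.
\end{theorem}

\begin{proof}
All series are formed with respect to $Q = L_a \rtimes R_b$. Lemmas \ref{rate}
and \ref{cong} and Example \ref{space} show that $w_n(Q) \leq 8a+2$, that
$V_n = x^{an}A \oplus B_n$ and that $\dim V_n/V_{n+1} \leq 3a+p^{b+1}$. The
same holds for $V'$. By Lemma \ref{heis} the abelianisation of $G(a,b)$ is
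finite. Thus all lower central factors are finite, and the width is finite if
and only if $\dim M(n)/M(n+1)$ is bounded for large $n$. By the definition of
$\beta$ we have
\begin{equation} \label{sum}
 M(n) = \psi(x^{an}\OO) + \varphi(D(n)).
\end{equation}
Let $\alpha$ and $\kappa$ be as in Lemma \ref{rate}.

First suppose that $a < p^{b-1}$, so that $a < \alpha$. For large $n$ let $k$
be maximal with $m_k < an$. Then $k$ tends to infinity with $n$, and so
(\ref{windows}) implies for all sufficiently large $n$ that
\[ m_k + 2k \; \leq \; (1+1/k) \, an \; \leq \; \alpha n - \kappa. \]
Hence $D(n) \subseteq \mm^{m_k+2k}D$, and $\varphi_1, \ldots, \varphi_k$ vanish
on $D(n)$. As $an \leq m_{k+1}$, Lemma \ref{tail} yields
\[ \varphi(D(n)) \; \subseteq \; M_{\geq k+1} \; \subseteq \;
   \psi(x^{an}\OO). \]
By (\ref{sum}) we obtain $M(n) = \psi(x^{an}\OO)$, and therefore
$\dim M(n)/M(n+1) \leq a$, for all sufficiently large $n$. Thus the width is
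finite.

Now suppose that $a > p^b$, so that $a > \alpha$. Let $k$ be so large that
$1+1/k \leq a/\alpha$ and $m_k \geq \kappa$, and put
\[ n = \lfloor (m_k - \kappa)/\alpha \rfloor \quad \mbox{and} \quad
   n' = \lceil (m_k + 2k + \kappa)/\alpha \rceil. \]
Then $\mm^{m_k}D \subseteq D(n)$, and hence $M(n)$ projects onto $M_k$. On the
other hand, we have $D(n') \subseteq \mm^{m_k+2k}D$ and
$an' \geq (a/\alpha) m_k \geq m'_k$. So both summands of $M(n')$ in (\ref{sum})
project trivially to $M_k$. It follows that
\[ \dim M(n)/M(n') \geq pk^2, \quad \mbox{while} \quad
   n'-n \leq 2(k+\kappa)/\alpha + 2. \]
Consequently there is an $i$ with $n \leq i < n'$ and
\[ \dim M(i)/M(i+1) \; \geq \; \frac{\alpha p k^2}{2(k+\kappa+\alpha)}. \]
The right hand side tends to infinity with $k$. Thus the width is infinite.
\end{proof}

\section{Applications}

We now specialise the parameters and derive the results announced in the
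introduction.

\subsection{Open subgroups and finite extensions}

Table \ref{three} lists three groups $G > H > K$ of the family together with
the case of Theorem \ref{widths} which applies to them.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & $a$ & $b$ & case & width \\
\hline
$G$ & $1$     & $2$ & $a < p^{b-1}$ & finite   \\
$H$ & $p^2+1$ & $2$ & $a > p^b$     & infinite \\
$K$ & $p^2+1$ & $4$ & $a < p^{b-1}$ & finite   \\
\hline
\end{tabular}
\caption{Three commensurable groups $G(a,b)$}
\label{three}
\end{center}
\end{table}

In view of Remark \ref{basic}, this proves our main result.

\begin{theorem} \label{main}
For every prime $p$ there is a finitely generated pro-$p$ group $G$ with open
subgroups $H > K$ such that all three groups have finite abelianisation, the
groups $G$ and $K$ have finite width, and the lower central factors of $H$ have
unbounded rank.
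\end{theorem}

\begin{corollary} \label{indexp}
For every prime $p$ and each of the following conditions there are pro-$p$
groups $U > U_0$ with finite abelianisations and $[U:U_0] = p$ satisfying it.
\begin{items}
\item[a)] $U$ has finite width and $U_0$ has infinite width.
\item[b)] $U_0$ has finite width and $U$ has infinite width.
\end{items}
\end{corollary}

\begin{proof}
Refine $G > H > K$ to a chain whose steps have index $p$. All terms have finite
abelianisation by Remark \ref{basic}. A step as in a) occurs between $G$ and
$H$, and a step as in b) occurs between $H$ and $K$.
\end{proof}

\subsection{Hereditarily just infinite groups}

An infinite pro-$p$ group is {\em just infinite} if each of its non-trivial
normal subgroups is open, and it is {\em hereditarily just infinite} if all its
open subgroups are just infinite. For such groups we obtain a quantitative
analogue of Corollary \ref{indexp}.

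\begin{theorem} \label{hji}
For every prime $p$ there is a constant $c$ with the following property. For
every $r \in \N$ and each of the following conditions there are insoluble
hereditarily just infinite pro-$p$ groups $\Gamma > \Gamma_0$ with
$[\Gamma:\Gamma_0] = p$ satisfying it.
\begin{items}
\item[a)] $w(\Gamma) \leq c$ and $w(\Gamma_0) \geq r$.
\item[b)] $w(\Gamma_0) \leq c$ and $w(\Gamma) \geq r$.
\end{items}
\end{theorem}

\begin{proof}
Take $U > U_0$ as in the corresponding part of Corollary \ref{indexp}. Let $w$
be the finite one of their two widths and let $Y \in \{U,U_0\}$ be the group of
infinite width. Choose $n$ with $w_n(Y) \geq r$. The subgroup $\gamma_{n+1}(Y)$
is open and normal in $U$ and it is contained in $U_0$. Factoring it out, we
obtain finite $p$-groups $P > P_0$ with $[P:P_0] = p$. The image of $Y$ has
width at least $r$ and the other group has width at most $w$.

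By Lemma \ref{lift} the group $P$ has a faithful action on $\OO$ which is
trivial modulo $x^2$. Choose $d \in \{3,4\}$ prime to $p$ and define
$\Gamma = L_1 \rtimes P$ and $\Gamma_0 = L_1 \rtimes P_0$. These groups are
insoluble. By Lemma \ref{cong} their widths exceed those of $P$ and $P_0$ by
$d^2-1$. Hence the required bounds hold for any $c \geq w+15$, and $w$ does not
depend on $r$.

It remains to show that every non-trivial subgroup $J$ of $\Gamma$ which is
normalised by some $L_j$ is open. Suppose first that $J \cap L_1 = 1$. Then $J$
centralises $L_j$. Let $\sigma g \in J$ with $\sigma \in P$ and $g \in L_1$.
Conjugation by $g$ preserves traces, so $\sigma$ fixes the trace of every
element of $L_j$. For $f \in x^j\OO$ the product of the elementary matrices
$1 + x^j E_{12}$ and $1 + f E_{21}$ has trace $d + x^j f$. Thus $\sigma$ fixes
$x^{2j}$ and $x^{2j+1}$, and hence $\sigma = 1$. This gives $J \leq L_1$, a
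contradiction.

Therefore $J \cap L_1 \neq 1$. Let $\mathfrak{g} = \mathfrak{sl}_d(\F_p)$ and
let $\mathfrak{j}_i \subseteq \mathfrak{g}$ be the image of $J \cap L_i$ in
$L_i/L_{i+1}$. We have
$[\mathfrak{j}_i, \mathfrak{g}] \subseteq \mathfrak{j}_{i+l}$ for all $i$ and
all $l \geq j$. Fix $i$ with $\mathfrak{j}_i \neq 0$. As $p$ does not divide
$d$, the Lie algebra $\mathfrak{g}$ is simple. Hence for some $s$ it is the sum
of the subspaces $[\mathfrak{j}_i, \mathfrak{g}, \ldots, \mathfrak{g}]$
involving between $1$ and $s$ copies of $\mathfrak{g}$. Thus
$\mathfrak{j}_l = \mathfrak{g}$ for all $l \geq i+sj$. Since $J$ is closed, it
contains $L_{i+sj}$.
\end{proof}

All groups in Theorem \ref{hji} have finite width. Whether a single insoluble
just infinite pro-$p$ group of finite width can have an open subgroup of
infinite width is not settled by our methods.

\end{document}
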